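\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\oH}{\overline H}
\newcommand{\oL}{\overline L}
\newcommand{\om}{\overline m}
\DeclareMathOperator{\dist}{dist}

\title{Homogenization of Hamilton-Jacobi equations with defects\\ along a polyhedral fan: effective problem and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider convex stationary Hamilton-Jacobi equations in $\R^d$ whose Hamiltonian oscillates at scale $\eps$ and carries defects near the strata of an arbitrary polyhedral fan. The coefficients need only be almost periodic along each stratum. We prove convergence to the unique solution of an effective stratified problem. In the plane, this covers any number of half-lines with a common endpoint, with arbitrary angles and with arbitrary slopes relative to a periodic background. Both situations were left open by Y.~Achdou and C.~Le~Bris. For periodic coefficients that are Lipschitz in the slow variable, the error is $O(\eps^{1/(k+1)})$, where $k\ge1$ is the largest codimension of a stratum. This exponent is optimal for all $d\ge2$ and $1\le k\le d$. For nested half-spaces, and in particular for a single half-line, the optimal rate is $\sqrt\eps$. An example shows that $C^1$ test-functions do not characterize the limit in general.
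\end{abstract}

\section{Introduction}

Hamilton-Jacobi equations that are discontinuous across a hypersurface are now well understood, see \cite{IM} and the first part of \cite{BC}. Discontinuities of higher codimension are the object of the theory of stratified problems, due to A.~Bressan and Y.~Hong \cite{BH} and to G.~Barles and E.~Chasseigne \cite{BC}. Problems of both kinds arise as limits of
\begin{equation}\label{eq:eps}
\alpha u_\eps+H\Bigl(x,\frac x\eps,Du_\eps\Bigr)=0\quad\text{in }\R^d,\qquad \alpha>0,
\end{equation}
when the periodic structure of \cite{LPV} is perturbed near a set of lower dimension. Perturbations of codimension one lead to transmission conditions \cite{GIM,AOT}. A perturbation near a point leads to a Dirichlet condition \cite{AL1}. Conditions under which a perturbation leaves the limit unchanged are given in \cite{BDL}.

The closest work to ours is that of Y.~Achdou and C.~Le~Bris \cite{AL}. They treat three planar configurations: a longitudinally periodic defect along a half-line, in a homogeneous background (their Case~1) or in a periodic background aligned with it (Case~2), and two defects along opposite half-lines (Case~3). Their proof combines the correctors attached to the different strata. They leave open the case of two or more half-lines meeting at other angles \cite[Section 4.3]{AL}, and that of a half-line with irrational slope in a periodic background \cite[Section 4.1]{AL}. They give no error estimate, and we know of none for such problems. Without defects, the rate $\sqrt\eps$ for \eqref{eq:eps} is due to Y.~Han and J.~Jang \cite{HJ}, who build on the work of H.~V.~Tran and Y.~Yu \cite{TY}.

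We allow defects near all the strata of a polyhedral fan, in any dimension, and obtain three results.
\begin{description}
\item[Convergence.] If the coefficients are almost periodic along each stratum, then $u_\eps$ converges to the unique solution of a stratified problem (Theorem~\ref{th:main}). This answers both questions above.
\item[Rates.] If they are periodic along each stratum and Lipschitz in $x$, the error is $O(\eps^{1/(k+1)})$, where $k\geq1$ is the largest codimension of a stratum. For nested half-spaces, which include Cases 1--3 of \cite{AL}, it is $O(\sqrt\eps)$ (Theorem~\ref{th:rate}).
\item[Optimality.] None of these exponents can be improved when $d\ge2$ (Theorem~\ref{th:sharp}). In the plane, the optimal rate is thus $\eps^{1/2}$ for one half-line or two opposite ones, whereas two half-lines forming an angle can slow it down to $\eps^{1/3}$.
\end{description}

The effective problem has to be formulated with care. The supersolution inequalities of \cite{AL} use test-functions in $C^1(\R^2)$. We show in Subsection~\ref{sec:C1} that these inequalities may have several solutions already in Case~3, so the uniqueness assertion made for that case in the arXiv version of \cite{AL} does not hold as stated. The example does not concern Cases 1 and 2, and the convergence asserted in Case~3 follows from Theorem~\ref{th:main}. We use Lipschitz test-functions that are $C^1$ on each stratum. Related classes appear in \cite{IM} in codimension one and in \cite{CS} for measurable Hamiltonians. The underlying gap between Ishii solutions and flux-limited solutions is studied in \cite{BBCI}.

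Our proof does not combine correctors. It homogenizes the minimal action, by induction on the codimension. The use of D.~Burago's curve cutting lemma \cite{Bu} comes from \cite{TY}, the freezing of the slow variable from \cite{HJ}, and tangential regularization from the theory in \cite{BC}. Almost periodic homogenization without defects goes back to H.~Ishii \cite{I}. The main new difficulty is that the pieces of a cut trajectory can only be translated along the stratum, while the cuts may fall far from it. We overcome this by dilating the excursions of the trajectory.

Section~\ref{sec:setting} contains the assumptions and the statements. Convergence is proved in Section~\ref{sec:proof}, the rates in Section~\ref{sec:rates}, and their optimality in Section~\ref{sec:examples}. The cutting argument is in the appendix.

\section{Defects localized near the strata of a fan}\label{sec:setting}

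\subsection{Setting and assumptions}

A \emph{fan} is a finite partition $\cS$ of $\R^d$ into relatively open convex polyhedral cones, called strata, such that the relative interior of each face of the closure of a stratum is a stratum. We write $V_S$ for the span of $S$, $S(x)$ for the stratum containing $x$, and $S\preceq S'$ if $S\subset\overline{S'}$. The \emph{star} $O_S=\bigcup_{S'\succeq S}S'$ is an open cone. The stratum $S_0=S(0)$ is a linear space, and $O_{S_0}=\R^d$. Its codimension $k$ is called the codimension of the fan.

Let $V$ be a linear subspace. A Hamiltonian is \emph{periodic along $V$} if it is invariant under the translations of $y$ by a lattice spanning $V$. It is \emph{almost periodic along $V$} if, for all $\delta,R>0$, every large enough ball of $V$ contains a point $z$ such that
\[
|H(x,y+z,p)-H(x,y,p)|\le\delta\qquad\text{for all $x,y$ and all }|p|\le R .
\]
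Recall that almost periodicity passes to subspaces and to differences, and that an almost periodic function vanishing on arbitrarily large balls is zero. We assume the following.
\begin{description}
\item[(A1)] $H$ is convex in $p$, and bounded and uniformly continuous on $\R^d\times\R^d\times B_R(0)$ for each $R$. There are $r,M>0$ with $H(x,y,p)\ge r|p|-M$ and $H(x,y,0)\le M$.
\item[(A2)] There is $R_0>0$ and, for each $S\in\cS$, a Hamiltonian $H_S$ satisfying (A1) and almost periodic along $V_S$, such that $H(x,y,p)=H_S(x,y,p)$ whenever $B_{R_0}(y)\subset O_S$.
\end{description}
We speak of the \emph{periodic case} when each $H_S$ is periodic along $V_S$. The lattices need not be related to one another. We also single out the case of \emph{nested half-spaces}:
\begin{description}
\item[(F)] In some orthonormal basis, with $V_i=\operatorname{span}(e_1,\dots,e_i)$, there is for each $1\le i\le d$ and each sign $\sigma$ a Hamiltonian $H_i^\sigma$, satisfying (A1) and periodic along $V_i$, which equals $H$ for $\sigma y_i\ge R_0$.
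\end{description}
Condition (F) implies (A2) for the fan cut out by the coordinate hyperplanes. Indeed, take $H_S=H_i^\sigma$, where $y_i$ is the last coordinate that does not vanish on $S$ and $\sigma$ is its sign.

\begin{remark}
Cases 1--3 of \cite{AL} satisfy (F). Next, let $d=2$ and perturb a periodic Hamiltonian near $N$ half-lines issued from the origin, each perturbation being periodic along its own half-line far from the origin. After adding half-lines so that all sectors are convex, (A2) holds whatever the directions and the periods, because a periodic function is almost periodic along every line. If the background does not depend on $y$, we are in the periodic case.
\end{remark}

\subsection{Main results}

For $x\in\R^d$ and $p\in V_S$, set
\begin{equation}\label{eq:Hbar}
\oH_S(x,p)=\inf\left\{\lambda:\ \begin{array}{l}\text{there is a Lipschitz }\xi:\R^d\to\R,\text{ bounded on }V_S,\\ \text{such that }H_S(x,y,p+D\xi(y))\le\lambda\text{ for a.e. }y\end{array}\right\}.
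\end{equation}
For general $p$ we first project onto $V_S$. An admissible function $p\cdot y+\xi$ is $(M+\lambda)/r$-Lipschitz. It follows that $r|p|-M\le\oH_S(x,p)\le\sup_yH_S(x,y,p)$ on $V_S$, and that $\oH_S$ is convex in $p$ and uniformly continuous for bounded $p$. We write $D_S$ for the gradient along $S$.

\begin{definition}\label{def:sol}
A continuous function $u$ is a \emph{subsolution} if, for each $S$, its restriction to $S$ satisfies $\alpha u+\oH_S(x,D_Su)\le0$ in the viscosity sense. For $S=\{0\}$ this means $\alpha u(0)+E\le0$, where $E=\oH_{\{0\}}(0,0)$.

A \emph{test-function} is a locally Lipschitz function on $\R^d$ whose restriction to each stratum is $C^1$. A lower semicontinuous function $u$ is a \emph{supersolution} if, whenever $\phi$ is a test-function and $u-\phi$ has a local minimum at $x$,
\begin{equation}\label{eq:super}
\alpha u(x)+\lim_{\delta\to0}\ \sup_{z\in B_\delta(x)}\oH_{S(z)}\bigl(z,D_{S(z)}\phi(z)\bigr)\ge0 .
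\end{equation}
A \emph{solution} is both a subsolution and a supersolution.
\end{definition}

For $\phi\in C^1(\R^d)$, inequality \eqref{eq:super} reads
\begin{equation}\label{eq:superC1}
\alpha u(x)+\max_{S\succeq S(x)}\oH_S(x,D\phi(x))\ge0 .
\end{equation}
Let $u_\eps$ be the bounded uniformly continuous viscosity solution of \eqref{eq:eps}.

\begin{theorem}\label{th:main}
Assume (A1) and (A2). As $\eps\to0$, $u_\eps$ converges locally uniformly to a bounded Lipschitz function $u$, which is the unique bounded solution in the sense of Definition~\ref{def:sol}.
\end{theorem}

\begin{theorem}\label{th:rate}
Assume in addition that $H$ is Lipschitz in $x$, uniformly in $y$ and in bounded $p$. There is a constant $C$ such that, for $0<\eps\le1$:
\begin{enumerate}
\item in the periodic case with $k\ge1$, \ $\|u_\eps-u\|_{L^\infty(\R^d)}\le C\eps^{1/(k+1)}$;
\item under (F), \ $\|u_\eps-u\|_{L^\infty(\R^d)}\le C\sqrt\eps$.
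\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:sharp}
For all $d\ge2$ and $1\le k\le d$, there are a fan of codimension $k$, a Hamiltonian as in Theorem~\ref{th:rate}(1) and $c>0$ such that $\|u_\eps-u\|_\infty\ge c\,\eps^{1/(k+1)}$ for all small $\eps$. For $d=k=2$, two half-line defects in a homogeneous background suffice. Moreover, there is a Hamiltonian as in Case 1 of \cite{AL}, Lipschitz in $x$, for which $\|u_\eps-u\|_\infty\ge c\sqrt\eps$ for all small $\eps$.
\end{theorem}

\begin{remark}\label{rem:AL}
In the setting of \cite{AL}, formula \eqref{eq:Hbar} gives the quantities $\oH$, $\oH_{1,T}$ and $E$ defined there. Indeed, their correctors are admissible in \eqref{eq:Hbar}. Conversely, comparing an admissible $\xi$ with the solutions of their (truncated) cell problems shows that the ergodic constants of these problems are at most $\lambda$. On a half-axis without defect, $\oH_S(x,p)\le\oH(x,p)$ for all $p\in\R^2$, so this stratum drops out of \eqref{eq:superC1}. Hence $u$ satisfies all the inequalities of \cite{AL}.
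\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Preliminary facts}

Comparison with constants gives $|\alpha u_\eps|\le M$, so $u_\eps$ is $2M/r$-Lipschitz. Set $K=(2M+2)/r$ and
\[
L(x,y,v)=\max_{|p|\le K}\bigl(-p\cdot v-H(x,y,p)\bigr).
\]
Define $L_S$ from $H_S$ in the same way. Let $M_1$ be a bound, and $\omega$ a modulus of continuity in $x$, for all these Hamiltonians on $\{|p|\le K\}$. Then $\omega$ is also a modulus for $L$ in $x$, and
\begin{equation}\label{eq:L}
\bigl|L(x,y,v)-K|v|\bigr|\le M_1,\qquad L(x,y,v)\le M\ \text{ if }|v|\le r .
\end{equation}

A \emph{path} is a Lipschitz curve $\gamma:[0,T]\to\R^d$. Its \emph{size} is its duration plus its length. For a frozen value of $x$, its \emph{cost} is $\int_0^TL(x,\gamma,\dot\gamma)\,dt$. The \emph{action} $m^x(T,y,y')$ is the infimum of the costs of the paths going from $y$ to $y'$ in time $T$, and $m^x(0,y,y')=K|y-y'|$. We omit $x$ when it is fixed, and write $m_S$ for the action of $L_S$. By \eqref{eq:L},
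\begin{equation}\label{eq:m}
\bigl|m(T,y,y')-K|y-y'|\bigr|\le M_1T .
\end{equation}
Call a path \emph{almost optimal} if its cost exceeds the infimum by at most $T$. By \eqref{eq:L}, such a path has size at most $C_0(T+|y-y'|)$, where $C_0$ depends only on $K$ and $M_1$.

If an initial arc of duration $\tau$ is replaced by a segment of duration $\tilde\tau$ issued from $\tilde y$, the cost increases by at most $K|y-\tilde y|+M_1(\tau+\tilde\tau)$. The same holds at the other end. Hence $m$ is $K$-Lipschitz in $y$ and in $y'$, is $M_1$-Lipschitz in $T\geq0$, and satisfies the triangle inequality
\[
m(T+T',y,y'')\le m(T,y,y')+m(T',y',y'').
\]
We use these properties without further mention.

\begin{lemma}\label{lem:dpp}
For every large enough $A$ there is $C$ such that, for all $x\in\R^d$, $\eps>0$ and $0<h\le1$,
\begin{equation}\label{eq:dpp}
\Bigl|(1+\alpha h)u_\eps(x)-\min_{|x'-x|\le Ah}\Bigl\{u_\eps(x')+\eps\,m^x\Bigl(\frac h\eps,\frac x\eps,\frac{x'}\eps\Bigr)\Bigr\}\Bigr|\le Ch\bigl(h+\omega(Ch)\bigr).
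\end{equation}
\end{lemma}

\begin{proof}
Let $A_0$ be a Lipschitz constant of $H$ in $p$ on $\{|p|\le K\}$. For $A\ge A_0$ and $|p|<K$, convex duality gives $H=\max_{|v|\le A}(-p\cdot v-L)$. So $u_\eps$ is the value function of the corresponding control problem, for every such $A$ \cite[Chapter III]{BCD}. By dynamic programming,
\[
u_\eps(x)=\inf_{\gamma(0)=x}\Bigl\{\int_0^he^{-\alpha t}L\bigl(\gamma,\tfrac\gamma\eps,\dot\gamma\bigr)dt+e^{-\alpha h}u_\eps(\gamma(h))\Bigr\},
\]
whether the infimum runs over all paths or over $A_0$-Lipschitz paths. For a path of length $O(h)$, the expression in braces equals
\[
\int_0^hL\bigl(x,\tfrac\gamma\eps,\dot\gamma\bigr)dt+u_\eps(\gamma(h))-\alpha hu_\eps(x)+O\bigl(h^2+h\,\omega(Ch)\bigr).
\]
The $A_0$-Lipschitz paths have length $O(h)$. So do the rescaled almost optimal paths for the actions in \eqref{eq:dpp}. The first family gives one inequality and the second gives the other.
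\end{proof}

For a stratum $S$, the cones $S'+V_S$ with $S'\succeq S$ are the tangent cones to the strata at a point of $S$. They form a fan $\cS_S$ whose smallest stratum is $V_S$, and
\begin{equation}\label{eq:star}
(S'+V_S)\cap O_S=S' .
\end{equation}

\begin{lemma}\label{lem:local}
$H_S$ satisfies (A2) for the fan $\cS_S$, with $H_{S'}$ as the Hamiltonian attached to $S'+V_S$.
\end{lemma}

\begin{proof}
The star of $S'+V_S$ is $O_{S'}+V_S$. Suppose that it contains $B_{R_0}(y)$. The set of $z\in V_S$ with $B_{R_0}(y+z)\subset O_S$ contains arbitrarily large balls of $V_S$. For these $z$, \eqref{eq:star} gives $B_{R_0}(y+z)\subset O_{S'}$, so $(H_S-H_{S'})(x,y+z,p)=0$. This function of $z$ is almost periodic, hence it vanishes at $z=0$.
\end{proof}

\subsection{The strategy of proof}

We proceed in four steps.
\begin{enumerate}
\item In Subsection~\ref{sec:tang}, we find the asymptotic cost of moving along $V_S$ and show that it is dual to $\oH_S$.
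\item In Subsection~\ref{sec:action}, we homogenize the action between arbitrary points.
\item In Subsection~\ref{sec:visc}, we pass to the limit in \eqref{eq:dpp} and obtain the viscosity inequalities.
\item In Subsection~\ref{sec:comp}, we prove a comparison principle and conclude.
\end{enumerate}
The slow variable is frozen in the first two steps. An \emph{error function} is a nondecreasing $\cE:[0,\infty)\to[0,\infty)$ with $\cE(R)/R\to0$ as $R\to\infty$.

\subsection{The cost of moving along a stratum}\label{sec:tang}

\begin{lemma}\label{lem:tang}
There are a Lipschitz, positively homogeneous and subadditive function $\Lambda_S$ on $[0,\infty)\times V_S$ and an error function $\cE$ such that
\[
|m_S(T,y,y')-\Lambda_S(T,y'-y)|\le\cE(T+|y'-y|)\qquad\text{for }y,y'\in V_S .
\]
If $H_S$ is periodic along $V_S$, then moreover
\begin{equation}\label{eq:lower}
\Lambda_S(T,y'-y)\le m_S(T,y,y')+C\qquad\text{for }y,y'\in V_S .
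\end{equation}
\end{lemma}

\begin{proof}
Let $n(T,w)=m_S(T,0,w)$. Translating by a $\delta$-almost period close to $y$ gives
\begin{equation}\label{eq:transl}
|m_S(T,y,y')-n(T,y'-y)|\le\delta T+C_\delta\qquad\text{for }y,y'\in V_S .
\end{equation}
Thus, for $X_j=(T_j,w_j)$,
\begin{equation}\label{eq:subadd}
n(X_1+\dots+X_N)\le\sum_j\bigl(n(X_j)+\delta T_j+C_\delta\bigr).
\end{equation}
Cutting $tX$ into copies of $sX$ and a bounded remainder, we get
\[
\limsup_{t\to\infty}\frac{n(tX)}t\le\frac{n(sX)+C_\delta}s+\delta T .
\]
Let $s\to\infty$, then $\delta\to0$. It follows that $\Lambda_S(X)=\lim_{t\to\infty}n(tX)/t$ exists. The limit is locally uniform since $n$ is Lipschitz, and it is subadditive by \eqref{eq:subadd}. With \eqref{eq:transl}, this proves the first claim. In the periodic case we may take $\delta=0$, and the last display with $s=1$ gives \eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:dual}
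Let $p\in V_S$ and $\lambda\le M$. Then $\oH_S(x,p)\le\lambda$ if and only if
\begin{equation}\label{eq:dual}
-p\cdot v\le\Lambda_S(1,v)+\lambda\qquad\text{for all }v\in V_S .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda<\lambda'<M+1$. If $\oH_S(x,p)\le\lambda$, take $\xi$ admissible at level $\lambda'$ and set $\varphi=p\cdot y+\xi$. Then $|D\varphi|\le K$. Mollifying $\varphi$ and integrating along paths gives $\varphi(0)-\varphi(tv)\le m_S(t,0,tv)+\lambda't$. Divide by $t$, and let $t\to\infty$ and $\lambda'\to\lambda$. This gives \eqref{eq:dual}.

Conversely, assume \eqref{eq:dual}. By \eqref{eq:L}, $r|p|\le M+\lambda$, so $|p|<K$. Since $\Lambda_S(0,w)=K|w|$, the homogeneous function $\Lambda_S(T,w)+p\cdot w+\lambda'T$ is positive for $(T,w)\ne0$. Hence it is at least $c(T+|w|)$ for some $c>0$. By Lemma~\ref{lem:tang}, the function
\[
\varphi(y)=\inf_{T\ge0,\ z\in V_S}\bigl\{m_S(T,y,z)+\lambda'T+p\cdot z\bigr\}
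\]
then satisfies $p\cdot y-C\le\varphi(y)\le p\cdot y$ on $V_S$. It is $K$-Lipschitz, and $\varphi(y)\le m_S(t,y,y+tv)+\lambda't+\varphi(y+tv)$. At a point of differentiability, this gives $-D\varphi\cdot v-L_S(x,y,v)\le\lambda'$ for all $v\in\R^d$, that is, $H_S(x,y,D\varphi)\le\lambda'$. So $\oH_S(x,p)\le\lambda'$, and we let $\lambda'\to\lambda$.
\end{proof}

\subsection{Homogenization of the action}\label{sec:action}

Set $\oL(z,v)=\Lambda_{S(z)}(1,v)$ for $v\in V_{S(z)}$. A piecewise affine path splits into finitely many segments whose interiors each lie in one stratum, so its $\oL$-cost is well defined. Let $\om(T,y,y')$ be the infimum of these costs, with $\om(0,y,y')=K|y-y'|$. Since $|\oL-K|v||\le M_1$, the function $\om$ satisfies \eqref{eq:m} and the properties listed after it. As the strata are cones, $\om$ is positively homogeneous in $(T,y,y')$.

\begin{proposition}\label{prop:action}
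There is an error function $\cE$ such that, for all $T,y,y'$,
\begin{equation}\label{eq:action}
|m-\om|(T,y,y')\le\cE(T+|y-y'|).
\end{equation}
\end{proposition}

\begin{proof}
Write $V=S_0$ and $\Lambda=\Lambda_{S_0}$, and argue by induction on $k$. If $k=0$, then $\om(T,y,y')=\Lambda(T,y'-y)$ by subadditivity, and Lemma~\ref{lem:tang} applies. Let $k\ge1$. By Lemma~\ref{lem:local}, the result holds for each pair $(H_S,\cS_S)$ with $S\ne V$. Let $\om_S$ be the corresponding limit action and $\cE'$ a common error function, with $\cE'(0)$ large.

\emph{Step 1: short paths away from $V$.} There is $c>0$ such that, for all $\rho>0$,
\begin{equation}\label{eq:short}
|m-\om|(T,y,y')\le\cE'(\rho)\qquad\text{if }\dist(y,V)\ge\rho\text{ and }T+|y-y'|\le c\rho .
\end{equation}
Indeed, the stars $O_S$ with $S\ne V$ are open cones, are invariant under $V$, and cover the unit sphere of $V^\perp$. By compactness there is a fixed $\kappa>0$ such that $B_{\kappa\rho}(y)\subset O_S$ for some $S\ne V$. For small $c$, the almost optimal paths for $m$, $m_S$, $\om$ and $\om_S$ stay in $B_{\kappa\rho/2}(y)$. If $\kappa\rho\ge2R_0$, it follows that $m=m_S$ and $\om=\om_S$ at $(T,y,y')$, and the induction hypothesis applies. Otherwise $T$ is bounded, and \eqref{eq:short} follows from \eqref{eq:m}.

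\emph{Step 2: long paths away from $V$, and their dilations.} Consider a path from $y$ to $y'$, of duration $T$ and size at most $R$, which stays at distance at least $\rho$ from $V$. Let $J$ be its $L$-cost or, if it is piecewise affine, its $\oL$-cost. Then, for $0<\theta\le1$,
\begin{equation}\label{eq:long}
\max(m,\om)(\theta T,\theta y,\theta y')\le\theta J+C(1+R/\rho)\,\cE'(\rho).
\end{equation}
To see this, cut the path into at most $1+R/(c\rho)$ arcs of size at most $c\rho$. Let $X$ be the triple (duration, endpoints) of one arc, and $J_X$ its cost. By \eqref{eq:short}, $\om(X)\le J_X+\cE'(\rho)$. By homogeneity, $\om(\theta X)\le\theta J_X+\cE'(\rho)$. By \eqref{eq:short} with $\theta\rho$ in place of $\rho$, $m(\theta X)\le\om(\theta X)+\cE'(\rho)$. Summing over the arcs gives \eqref{eq:long}.

\emph{Step 3: endpoints in $V$.} We claim that $\om(T,y,y')=\Lambda(T,y'-y)$ for $y,y'\in V$. The straight path gives ``$\le$''. For the converse, take a piecewise affine path from $y$ to $y'$. Let $X$ be the triple of a segment whose interior lies in one stratum, and $J_X$ its $\oL$-cost. We have
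\[
\limsup_{t\to\infty}m(tX)/t\le J_X .
\]
If the stratum is $V$, this is Lemma~\ref{lem:tang}. Otherwise, remove a fraction $\delta$ of the segment at each end, which changes $m(tX)/t$ and $J_X$ by $O(\delta)$. The rest lies at a distance $\rho>0$ from $V$. Applied to its dilation by $t$, with $\theta=1$, estimate \eqref{eq:long} has an error $O(\cE'(t\rho))=o(t)$. Letting $\delta\to0$ gives the inequality. Summing over the segments and using Lemma~\ref{lem:tang} proves the claim.

Let $N(R)$ be the supremum of $|m-\om|(T,y,y')$ over $y,y'\in V$ and $T+|y-y'|\le R$. By the claim and Lemma~\ref{lem:tang}, $N(R)=o(R)$.

\emph{Step 4: arbitrary endpoints.} Let $T+|y-y'|\le R$, and take an almost optimal path for $m$ or for $\om$. Cut it at the first and last times at which it is within $\rho$ of $V$, if there are such times. Apply \eqref{eq:long} with $\theta=1$ to the outer arcs, and project the endpoints of the middle arc onto $V$. We obtain, for every $\rho>0$,
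\begin{equation}\label{eq:rec}
|m-\om|(T,y,y')\le N(C_0R)+C\rho+C(1+R/\rho)\,\cE'(\rho).
\end{equation}
Dividing by $R$, and letting $R\to\infty$ and then $\rho\to\infty$, gives the result.
\end{proof}

\subsection{Viscosity inequalities satisfied by the limits}\label{sec:visc}

Let $u$ be the locally uniform limit of a sequence $u_{\eps_n}$ with $\eps_n\to0$. It is Lipschitz and $|\alpha u|\le M$. We now display the frozen variable as a superscript. By \eqref{eq:dpp}, Proposition~\ref{prop:action} and the homogeneity of $\om^x$,
\begin{equation}\label{eq:dppbar}
\Bigl|(1+\alpha h)u(x)-\min_{|x'-x|\le Ah}\bigl\{u(x')+\om^x(h,x,x')\bigr\}\Bigr|\le Ch\bigl(h+\omega(Ch)\bigr).
\end{equation}

\begin{proposition}\label{prop:sol}
The function $u$ is a solution in the sense of Definition~\ref{def:sol}.
\end{proposition}

\begin{proof}
Let $\phi\in C^1(S)$, and let $u-\phi$ have a local maximum on $S$ at $x$. Given $v\in V_S$, take $A\ge|v|$ and $x'=x+hv$ in \eqref{eq:dppbar}. For small $h$ we have $\om^x(h,x,x')\le h\Lambda^x_S(1,v)$. Letting $h\to0$ gives
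\[
-D_S\phi(x)\cdot v\le\Lambda_S^x(1,v)-\alpha u(x).
\]
By Lemma~\ref{lem:dual}, $\alpha u(x)+\oH_S(x,D_S\phi(x))\le0$.

Now let $\phi$ be a test-function, and let $u-\phi$ have a local minimum at $x$. If \eqref{eq:super} fails, there is $\lambda<-\alpha u(x)$ such that $\oH_{S(z)}(z,D_{S(z)}\phi(z))\le\lambda$ for all $z$ near $x$. By Lemma~\ref{lem:dual}, for such $z$ and for $v\in V_{S(z)}$,
\[
-D_{S(z)}\phi(z)\cdot v\le\Lambda^z_{S(z)}(1,v)+\lambda\le\oL^x(z,v)+\lambda+\omega(|z-x|).
\]
Integrate along almost optimal piecewise affine paths from $x$ to $x'$, where $|x'-x|\le Ah$. This gives
\[
u(x)-u(x')\le\phi(x)-\phi(x')\le\om^x(h,x,x')+\lambda h+o(h),
\]
uniformly in $x'$. Then \eqref{eq:dppbar} yields $\alpha u(x)+\lambda\ge0$, a contradiction.
\end{proof}

\subsection{Comparison and end of the proof of Theorem~\ref{th:main}}\label{sec:comp}

\begin{proposition}\label{prop:comp}
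If $u$ is a bounded subsolution and $v$ is a bounded supersolution, then $u\le v$.
\end{proposition}

\begin{proof}
By coercivity, $u$ is Lipschitz on each stratum, hence on $\R^d$ by continuity. It satisfies the subsolution inequality almost everywhere on each stratum. We claim that for each $\delta>0$ there is a Lipschitz test-function $\phi$ with
\begin{equation}\label{eq:reg}
|\phi-u|\le\delta,\qquad\alpha\phi+\oH_S(x,D_S\phi)\le\delta\quad\text{on every }S .
\end{equation}

Start from $\phi=u$, and treat the strata of positive dimension one at a time, by nondecreasing dimension. To treat $S$, choose a small $\eta>0$ and a smooth $\varrho\ge0$ with $\{\varrho>0\}=O_S$ and $\varrho+|D\varrho|\le\eta$. For $z$ in the unit ball of $V_S$, set $\Phi_z(x)=x+\varrho(x)z$. This is a diffeomorphism, $\eta$-close to the identity in $C^1$ and equal to it outside $O_S$. Since $\varrho(x)\le\eta\dist(x,\R^d\setminus O_S)$, it maps $O_S$ into itself. By \eqref{eq:star}, it therefore preserves every stratum.

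Consequently $\phi\circ\Phi_z$ satisfies the same almost everywhere inequalities as $\phi$, up to an error that tends to $0$ with $\eta$. By convexity, so does $\int\phi\circ\Phi_z\,\mu(z)\,dz$, where $\mu$ is a smooth probability density compactly supported in the unit ball of $V_S$. We replace $\phi$ by this function. It is smooth on $S$, being there a mollification with a smooth positive radius. It is unchanged on the strata already treated, since these lie outside $O_S$. After finitely many steps we obtain \eqref{eq:reg}.

Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\beta>0$. The function $v-\phi+\beta\langle x\rangle$ attains its minimum at some point $\bar x$. By \eqref{eq:super} and \eqref{eq:reg}, $\alpha(v-\phi)(\bar x)\ge-\delta-o(1)$ as $\beta\to0$. Hence $\alpha(v-\phi)\ge-\delta$ everywhere, and we let $\delta\to0$.
\end{proof}

The family $(u_\eps)$ is bounded and equi-Lipschitz. By Propositions~\ref{prop:sol} and~\ref{prop:comp}, all its limit points coincide with the unique bounded solution. Theorem~\ref{th:main} is proved.

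\section{Proof of Theorem~\ref{th:rate}}\label{sec:rates}

We now quantify Proposition~\ref{prop:action}. The constants below depend only on $K$, $M_1$, $R_0$, the fan and the lattices. In particular, they do not depend on the frozen variable $x$. A \emph{gap} of a compact set $I\subset\R$ is a bounded component of $\R\setminus I$.

\subsection{Nested half-spaces}

\begin{proposition}\label{prop:flag}
Under (F), $|m-\om|\le C$.
\end{proposition}

\begin{proof}
Let $L_i^\sigma$, $m_i^\sigma$ and $\Lambda_i^\sigma$ be the objects attached to $H_i^\sigma$ and $V_i$. Put $V_0=\{0\}$ and $L_0^\pm=L$, and let $\pi_i$ be the orthogonal projection onto $V_i$. Set
\[
U_i=\{y:\ |y_l|\le R_0\text{ for all }l>i\},\qquad D_i^\sigma=U_i\cap\{\sigma y_i\le R_0\}.
\]
If $l>i\ge1$ and $\sigma'y_l>R_0$, the almost periodic function $t\mapsto(L_i^\sigma-L_l^{\sigma'})(y+te_i,v)$ vanishes for large $\sigma t$, hence at $t=0$. So $L_i^\sigma=L$ outside $U_i$. For $l<i$ we have $U_l\subset D_i^\sigma$, and therefore
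\begin{equation}\label{eq:agree}
L_l^\pm=L=L_i^\sigma\quad\text{outside }D_i^\sigma,\qquad 0\le l<i .
\end{equation}

\emph{Step 1: successive projections of a path.} Let $\gamma:[0,T]\to\R^d$ be a path and $L'$ one of the Lagrangians above, with action $m'$. Set $[a_d,b_d]=[0,T]$, $\gamma_d=\gamma$ and $q_d(t)=\int_0^tL'(\gamma,\dot\gamma)$. Given $\gamma_i:[a_i,b_i]\to V_i$ and $q_i$, with $i\ge1$, let
\[
I_{i-1}=\{t\in[a_i,b_i]:\ |\gamma_i(t)\cdot e_i|\le R_0\}.
\]
If this set is empty, we stop. Otherwise let $[a_{i-1},b_{i-1}]$ be its convex hull. Define $(\gamma_{i-1},q_{i-1})$ to be $(\pi_{i-1}\gamma_i,q_i)$ on $I_{i-1}$, and affine on the gaps. By downward induction,
\begin{equation}\label{eq:visit}
\gamma(t)\in U_i\quad\Longrightarrow\quad t\in I_l\text{ for }i\le l<d,\ \text{ and }\ \gamma_i(t)=\pi_i\gamma(t).
\end{equation}
We prove by downward induction on $i$ that, for all paths and all $L'=L_l^\pm$ with $l\le i$,
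\begin{equation}\tag{$P_i$}
m'(t-s,\gamma_i(s),\gamma_i(t))\le q_i(t)-q_i(s)+C\qquad\text{for }a_i\le s<t\le b_i .
\end{equation}
This is obvious for $i=d$. In Steps 2--4, assume $(P_i)$ with $i\ge1$, and let $L'=L_l^\pm$ with $l<i$.

\emph{Step 2: an upper bound in a half-space.} We claim that
\begin{equation}\label{eq:half}
m'(T,y,y')\le\Lambda_i^\sigma(T,y'-y)+C\qquad\text{for }y,y'\in V_i\cap\{\sigma y_i\ge0\}.
\end{equation}
For a path with endpoints in $V_i$ we have $[a_i,b_i]=[0,T]$. So $(P_i)$ for $L_i^\sigma$, \eqref{eq:transl} and Lemma~\ref{lem:cut} with $\beta=0$ give \eqref{eq:half} with $m_i^\sigma$ in place of $m'$.

It remains to show that $m'\le m_i^\sigma+C$ at $(T,y,y')$. We use a cyclic rearrangement, as in the classical cycle lemma. Let $\gamma$ go from $y$ to $y'$, and let $t_*$ minimize $\sigma\gamma\cdot e_i$ over $\gamma^{-1}(U_i)$. Choose periods $z,z'\in V_i$ of $L_i^\sigma$ such that $\gamma(t_*)+z$ and $\gamma(t_*)+z'$ lie in $\{\sigma y_i>R_0\}$, within distance $C$ of $y$ and $y'$ respectively. The arcs $\gamma|_{[t_*,T]}+z$ and $\gamma|_{[0,t_*]}+z'$ avoid $D_i^\sigma$. By \eqref{eq:agree}, their total $L'$-cost is the $L_i^\sigma$-cost of $\gamma$. The first arc starts near $y$ and ends at $y'+z$. The second starts at $y+z'$ and ends near $y'$. Since $|y'+z-y-z'|\le2C$, the claim follows.

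\emph{Step 3: a lower bound.} If $\sigma\gamma_i\cdot e_i>R_0$ on $(s,t)$, then
\begin{equation}\label{eq:halflow}
\Lambda_i^\sigma(t-s,\gamma_i(t)-\gamma_i(s))\le q_i(t)-q_i(s)+C .
\end{equation}
When $q_i$ is computed with $L_i^\sigma$, this follows from $(P_i)$ and \eqref{eq:lower}. Let $f$ be the difference between the functions $q_d$ computed with $L'$ and with $L_i^\sigma$. By \eqref{eq:agree}, $f$ is constant on every interval disjoint from $\gamma^{-1}(D_i^\sigma)$. By \eqref{eq:visit}, these intervals include $(s,t)$ and all the gaps of $I_i,\dots,I_{d-1}$. So the interpolations leave $f$ unchanged, and the two versions of $q_i$ have the same increment on $(s,t)$. This proves \eqref{eq:halflow}.

\emph{Step 4: proof of $(P_{i-1})$.} If $s,t\in I_{i-1}$, the inequality follows from $(P_i)$. On a gap of $I_{i-1}$, we have $\sigma\gamma_i\cdot e_i>R_0$ for some $\sigma$, with equality at both ends. So $\gamma_i$ and $\gamma_{i-1}$ have the same increment over the gap. By \eqref{eq:halflow} and homogeneity, on every subinterval $[s,t]$ of the closed gap,
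\[
\Lambda_i^\sigma(t-s,\gamma_{i-1}(t)-\gamma_{i-1}(s))\le q_{i-1}(t)-q_{i-1}(s)+C .
\]
Then \eqref{eq:half} gives the inequality on $[s,t]$. Any interval is the union of at most three intervals of these two types, so $(P_{i-1})$ holds.

\emph{Step 5: conclusion.} Take $L'=L$. By $(P_0)$, Lemma~\ref{lem:cut} and \eqref{eq:lower}, the bounds \eqref{eq:half} and \eqref{eq:halflow} also hold for $i=0$, with no sign condition.

Consider chains $y=z_0,\dots,z_n=y'$ with $n\le2d+1$ and durations $\tau_j\ge0$ of sum $T$, such that each pair $z_{j-1},z_j$ lies in $V_0$ or in some $V_i\cap\{\sigma y_i\ge0\}$. Give this step the corresponding cost $\Lambda_i^\sigma(\tau_j,z_j-z_{j-1})$, and let $\tilde m(T,y,y')$ be the infimum of the total costs. By \eqref{eq:half}, $m\le\tilde m+C$.

Conversely, given a path, let $i_0$ be the last level reached in Step~1, and consider the chain
\[
\gamma_d(a_d),\ \gamma_{d-1}(a_{d-1}),\ \dots,\ \gamma_{i_0}(a_{i_0}),\ \gamma_{i_0}(b_{i_0}),\ \dots,\ \gamma_d(b_d).
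\]
At $a_{i-1}$ and $b_{i-1}$ we have $q_{i-1}=q_i$ and $|\gamma_{i-1}-\gamma_i|\le R_0$. Apply \eqref{eq:halflow} on the intervals $(a_i,a_{i-1})$, $(a_{i_0},b_{i_0})$ and $(b_{i-1},b_i)$, and sum. This gives $\tilde m\le m+C$.

Finally, $\tilde m$ is homogeneous. Thus $\tilde m(X)=\lim_{t\to\infty}m(tX)/t=\om(X)$ by Proposition~\ref{prop:action}.
\end{proof}

\subsection{General fans}

\begin{proposition}\label{prop:fan}
In the periodic case, \eqref{eq:action} holds with $\cE=C$ if $k\le1$, and with $\cE(R)=C(1+R)^{1-1/k}$ if $k\ge2$.
\end{proposition}

\begin{proof}
If $k\le1$, orthonormalize a basis of the lattice of $S_0$ and complete it into a basis of $\R^d$. Then (F) holds, and Proposition~\ref{prop:flag} applies.

Let $k\ge2$. We keep the notation of the proof of Proposition~\ref{prop:action}. By induction we may take $\cE'(\rho)=C(1+\rho)^{1-1/(k-1)}$. With $\beta=1-1/k$ and $\rho=(1+R)^\beta$,
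\begin{equation}\label{eq:balance}
\rho+(1+R/\rho)\,\cE'(\rho)\le C(1+R)^\beta .
\end{equation}
By \eqref{eq:rec}, it suffices to show that $N(R)\le C(1+R)^\beta$. In view of \eqref{eq:lower} and \eqref{eq:transl}, we need only check the hypothesis of Lemma~\ref{lem:cut}.

Let $\gamma$ be almost optimal from $0$ to $w\in V$ in time $T$, and let $R=T+|w|$. Put $I=\{t:\dist(\gamma(t),V)\le\rho\}$. For $t\in I$, let $z(t)$ be the projection of $\gamma(t)$ onto $V$, and $q(t)$ the cost of $\gamma|_{[0,t]}$. Extend $(z,q)$ affinely to the gaps of $I$.

If $s,t\in I$, then \eqref{eq:cuthyp} holds with an error $C\rho$. If $[s,t]$ is a fraction $\theta$ of a gap, apply \eqref{eq:long}, with this $\theta$, to the arc of $\gamma$ over the whole gap. The dilated endpoints are within $\rho$ of $V$, and their projections differ by $z(t)-z(s)$. So \eqref{eq:cuthyp} follows from \eqref{eq:transl} and \eqref{eq:balance}. Any interval is the union of at most three intervals of these two types, and \eqref{eq:subadd} with $\delta=0$ completes the verification.
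\end{proof}

\subsection{End of the proof of Theorem~\ref{th:rate}}

Subtract \eqref{eq:dppbar} from \eqref{eq:dpp} and take the supremum over $x$. Since $\cE$ does not depend on $x$,
\[
(1+\alpha h)\|u_\eps-u\|_\infty\le\|u_\eps-u\|_\infty+\eps\,\cE\bigl((1+A)h/\eps\bigr)+Ch\bigl(h+\omega(Ch)\bigr).
\]
In the periodic case with $k\geq1$, this gives, for $\eps\le h\le1$,
\begin{equation}\label{eq:final}
\|u_\eps-u\|_\infty\le C\bigl(h+\omega(Ch)+(\eps/h)^{1/k}\bigr).
\end{equation}
Under (F), the same bound holds with $k$ replaced by $1$. Only the modulus of $H$ enters Lemma~\ref{lem:dpp}, so we may take $\omega$ linear. The choices $h=\eps^{1/(k+1)}$ and $h=\sqrt\eps$ complete the proof. Note that \eqref{eq:final} also gives a rate for a general modulus $\omega$.

\section{Optimality of the results}\label{sec:examples}

In the next two subsections,
\[
H(x,y,p)=\max_{|a|\le2}\bigl(-p\cdot a-\ell(x,y,a)\bigr),
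\]
and $\ell$ is built from $\ell_\cZ(y,a)=\min\{1,\dist((y,a),\cZ)\}$, where $\cZ\subset\R^d\times\overline{B_2(0)}$ is closed. A path is \emph{free} if $(\gamma,\dot\gamma)\in\cZ$ almost everywhere. We use the following observation:
\begin{equation}\label{eq:obs}
\text{if $G\ge0$ on $\cZ$, $|G|\le1/c$ and $G$ is $1/c$-Lipschitz, then }\ \ell_\cZ+cG\ge0 .
\end{equation}
Adding variables $(x'',y'',p'')$ and the term $|p''|$ to $H$ changes neither $u_\eps$ nor the codimension. To prove Theorem~\ref{th:sharp}, it is therefore enough to treat $(d,k)=(2,1)$, the half-line, and $k=d\ge2$.

\subsection{A line or a half-line}

Let $d=2$ and $\cZ=\{y_2=0,\ a=e_1\}\cup\{y_2=1,\ a=-e_1\}$, and set $\ell=\ell_\cZ+\min(1,|x_1+1|)$. This is a periodic example with $k=1$. If we intersect $\cZ$ with $\{y_1\le0\}$, it falls under Case 1 of \cite{AL}. The following argument applies to both.

Starting from $-e_1$, travel back and forth along the two lines, changing line after each time $\sqrt\eps$. This gives $u_\eps(-e_1)\le C\sqrt\eps$, hence $u(-e_1)\le0$. Next, let
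\[
\phi(x)=c\,\eps\cos(\pi x_2/\eps)\arctan\tau,\qquad\tau=(x_1+1)/\sqrt\eps .
\]
With $y_2=x_2/\eps$,
\[
D\phi\cdot a-\frac{c\sqrt\eps}{1+\tau^2}=c\Bigl(\frac{\sqrt\eps}{1+\tau^2}\,(a_1\cos\pi y_2-1)-\pi a_2\sin(\pi y_2)\arctan\tau\Bigr).
\]
For fixed $\tau$, the right side vanishes on $\cZ$. By \eqref{eq:obs}, for a small $c$ independent of $\eps$,
\[
\ell+D\phi\cdot a\ge\frac{c\sqrt\eps}{1+\tau^2}+\min(1,\sqrt\eps\,|\tau|)\ge\frac{c\sqrt\eps}2 .
\]
Thus $\phi-\|\phi\|_\infty+c\sqrt\eps/(2\alpha)$ is a subsolution of \eqref{eq:eps}. It follows that $(u_\eps-u)(-e_1)\ge c\sqrt\eps/(2\alpha)-C\eps$.

\subsection{A complete hierarchy of strata}

Let $k=d\ge2$. For $d=2$, the idea is that a trajectory can bounce between two half-lines and lose one unit of height at each rebound. Neither half-line alone allows a sustained descent, so the effective problem does not see this motion. In higher dimension we iterate the mechanism.

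\emph{Construction.} Write $y\ge0$ when all the coordinates of $y$ are nonnegative. Define the closed convex cones
\begin{align*}
Q_i&=\{y_l=0\text{ for }l<i,\ \ y_i\le0,\ \ y_l\ge0\text{ for }l>i\},&&1\le i\le d-1,\\
W_i&=Q_i\cap\{y_i+y_{i+2}=0\},&&1\le i\le d-2,\\
\Gamma_0&=\{y\ge0,\ y_1=0\},\qquad\Gamma_1=\{y\ge0,\ y_1=y_2\}.
\end{align*}
The set $\cZ$ consists of the following pairs $(y,a)$:
\begin{itemize}
\item[(a)] $y\in\R^d$, and $a=\pm e_1$ or $a=\nu e_d$ with $0\le\nu\le1$;
\item[(b)] $y\in Q_i$ and $a=\pm e_i$;
\item[(c)] $y\in W_i$ and $a=e_i+e_{i+1}-e_{i+2}$;
\item[(d)] $y\in\Gamma_0$, $y_2\in[0,1]+2\Z$ and $a=-e_2$; or $y\in\Gamma_1$, $y_2\in[1,2]+2\Z$ and $a=-e_1-e_2$.
\end{itemize}
With a small constant $c>0$, set
\[
\psi_0(x)=x_d+\sum_{l=2}^{d-1}(x_l)_+,\qquad\psi=c\max(-1,\min(1,\psi_0)),\qquad g(x)=\min\bigl\{(x_{d-1})_-,(1-|\psi_0(x)|)_+\bigr\},
\]
\[
\ell(x,y,a)=\ell_\cZ(y,a)+\alpha\psi(x)-c\min\{g(x),(a_d)_+\}.
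\]

Let $\cS$ be the fan cut out by the hyperplanes $y_i=0$ and $y_i=\pm y_l$. Each cone above is a union of strata. Given $S$, define $\cZ_S$ by discarding the pieces whose cone does not contain $S$, and by adding $V_S$ to the other cones. Then $\cZ_S$ agrees with $\cZ$ over $O_S$ and is invariant under $2\Z^d\cap V_S$. So we are in the periodic case, with $H_S$ obtained by replacing $\cZ$ by $\cZ_S$. For $d=2$, the pairs (b) are contained in (a) and there is no (c). The only defects then lie along the half-lines $\Gamma_0$ and $\Gamma_1$.

\emph{Step 1: $u(0)\ge0$.} By Proposition~\ref{prop:comp}, it suffices to show that $\psi$ is a subsolution. By convexity, it is enough to check this almost everywhere on each $S$ \cite[Chapter II, Proposition 5.1]{BCD}. Where $|\psi_0|>1$, we have $g=0$ and $D_S\psi=0$, and we take $\xi=0$ in \eqref{eq:Hbar}.

Let $x\in S$ with $|\psi_0(x)|<1$. We construct a function $\varphi$, with bounded first and second derivatives, such that $\varphi(y)-D_S\psi_0\cdot y$ is bounded on $V_S$ and
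\begin{equation}\label{eq:check}
D\varphi(y)\cdot a\ge\min\{g(x),(a_d)_+\}\qquad\text{on }\cZ_S .
\end{equation}
Only finitely many functions $\varphi$ occur. So for small $c$, \eqref{eq:obs} gives $H_S(x,y,cD\varphi)\le-\alpha\psi(x)$, and hence $\alpha\psi(x)+\oH_S(x,D_S\psi)\le0$. Let $P=\{l\ge2:\ y_l>0\text{ on }S\}$. There are three cases.
\begin{description}
\item[(i) $S\subset\{y\ge0\}$.] Here $g(x)=0$. Take $\varphi=\sum_{l\in P}y_l$, with $y_2$ replaced by $\zeta(y_2)$ if $2\in P$. The function $\zeta$ is smooth and nondecreasing, and $\zeta(t)-t$ is $2$-periodic. We require $\zeta'=0$ on $[1,2]$ if $S\subset\Gamma_1$, and $\zeta'=0$ on $[0,1]$ otherwise. When $2\in P$, the stratum lies in at most one of $\Gamma_0$ and $\Gamma_1$, so \eqref{eq:check} holds for (d). It is clear for (a). If $S\subset Q_i$, then $i\notin P$. If $S\subset W_i$, then $i,i+2\notin P$. This settles (b) and (c).
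\item[(ii) $S\subset Q_i$ and $y_i<0$ on $S$.] The only cones containing $S$ are $Q_i$ and possibly $W_i$. Take $\varphi=y_{i+1}+\dots+y_d$. Then $D\varphi\cdot a=\nu$ for $a=\nu e_d$. For the other velocities, $D\varphi\cdot a=0$ and $a_d\le0$.
\item[(iii) Otherwise.] Only (a) remains in $\cZ_S$. Take $\varphi=y_d+\sum_{l\in P,\,l<d}y_l$.
\end{description}

\emph{Step 2: free descents.} Let $2\le j\le d$, let $n$ be a positive even integer, and let $y^*\ge0$ satisfy $y^*_1=\dots=y^*_j=0$. We claim that a free path goes from $y^*+ne_j$ to $y^*$ in time at most $Cn^{j/(j-1)}$, and that $\psi_0$ does not increase along it.

For $j=2$, use (a) and (d) to follow the polygon
\[
(0,n)\to(n,n)\to(n-1,n-1)\to(0,n-1)\to(0,n-2)
\]
in the first two coordinates. This takes time $2n+1$, and we repeat it down to $(0,0)$.

For $j\ge3$, put $i=j-2$. Starting from $y^*+n'e_j$ with $n'\le n$ even, let $s=\min\{n',2\lceil n^{(j-2)/(j-1)}\rceil\}$. Move with velocity $-e_i$ for a time $n'$, which brings us to $W_i$. Use the velocity (c) for a time $s$, and then $e_i$ for a time $n'-s$. We arrive at $y^*+(n'-s)e_j+se_{j-1}$. By the claim for $j-1$, we reach $y^*+(n'-s)e_j$ after a further time $Cs^{(j-1)/(j-2)}\le Cn$. At most $Cn^{1/(j-1)}$ such cycles are needed, which proves the claim.

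\emph{Step 3: a profitable loop.} Let $\eta=\eps^{1/(d+1)}$ be small, and choose an even $n$ with $\eta^2\le\eps n\le2\eta^2$. In the variable $x$, start from $0$ and perform the following motions:
\begin{enumerate}
\item velocity $-e_{d-1}$ for a time $\eta$;
\item velocity $\eta e_d$ for a time $\eps n/\eta\in[\eta,2\eta]$;
\item velocity $e_{d-1}$ for a time $\eta$, which brings us to $\eps ne_d$;
\item the rescaled descent of Step 2 back to $0$, which takes a time $C\eps n^{d/(d-1)}\le C\eps\eta^{-d}=C\eta$.
\end{enumerate}
Along this loop, $\ell_\cZ=0$ and $\psi\le2c\eta^2$. During the second motion, $g=\eta$, so the last term of $\ell$ equals $-c\eta$. That motion takes up at least a fixed fraction of the period, which is $O(\eta)$. Repeating the loop forever gives
\[
u_\eps(0)\le2c\eta^2-c'\eta
\]
for some $c'>0$. With Step 1, $u(0)-u_\eps(0)\ge\frac{c'}2\eps^{1/(d+1)}$ for small $\eps$. Theorem~\ref{th:sharp} is proved.

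\subsection{Smooth test-functions do not suffice}\label{sec:C1}

Let $d=2$, $\alpha=1$, $s(t)=\max(-1,\min(1,t))$ and $\chi(t)=(1-|t|)_+$. Consider
\[
H(y,p)=|p+s(y_1)\chi(y_2)e_1|-2(1-\chi(y_2)).
\]
It comes from the dynamics $a\in\overline{B_1(0)}$ and the cost $s\chi a_1+2(1-\chi)$, and it falls under Case 3 of \cite{AL}. The background Hamiltonian is $|p|-2$.

On the half-axes $\{\pm x_1>0,\ x_2=0\}$, the effective Hamiltonians are $|p_1\pm1|$. The upper bound follows by taking $\xi=0$ in \eqref{eq:Hbar}, and the lower bound by restricting an admissible function to the line $y_2=0$. The choice $\xi(y)=-\int_0^{y_1}s$ shows that $E\le0$. One checks directly that $e^{-|x_1|}-1$ is a subsolution. Hence $u(0)\ge0$ by Proposition~\ref{prop:comp}.

Now consider $v(x)=2-3e^{-|x_2|}$. It solves $v+|Dv|-2=0$ off the horizontal axis and equals $-1$ on that axis. It satisfies the subsolution inequalities on the two half-axes and at the origin. If $\phi\in C^1(\R^2)$ touches $v$ from below at a point of the axis, then $\partial_1\phi=0$ there. So \eqref{eq:superC1} holds, since $-1+|0\pm1|=0$.

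Thus $u$ and $v$ both satisfy all the inequalities stated for Case 3 in \cite{AL}, although $v(0)=-1<u(0)$. Definition~\ref{def:sol} rules out $v$ by means of the test-function $-1-|x_1|$ at the origin.

\subsection{Perspectives}

We have not obtained a rate for almost periodic coefficients. For a half-line with irrational slope, we expect it to depend on the Diophantine properties of the slope. Curved strata and nonconvex Hamiltonians are not covered either. Our estimates rely on the invariance of the strata under dilations, and the whole argument relies on the variational formula.

\appendix
\section{A cutting lemma}

The following is a variant of Burago's argument \cite{Bu}, used for Hamilton-Jacobi equations in \cite{TY}. The cuts are found with the Borsuk-Ulam theorem, as in the usual proof of the Hobby-Rice theorem \cite{HR}.

\begin{lemma}\label{lem:cut}
Let a Lagrangian satisfying \eqref{eq:L} be periodic along $V$. Let $n(T,w)=m(T,0,w)$ for $w\in V$, let $\Lambda(X)=\lim_{t\to\infty}n(tX)/t$, and let $0\le\beta<1$. Assume that, for every almost optimal path from $0$ to $w\in V$, of duration $T$ and cost $J$, there are continuous functions $z:[0,T]\to V$ and $q:[0,T]\to\R$ with $z(T)-z(0)=w$, $q(T)-q(0)=J$ and
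\begin{equation}\label{eq:cuthyp}
n(t-s,z(t)-z(s))\le q(t)-q(s)+C(1+T+|w|)^\beta\qquad\text{for }0\le s<t\le T .
\end{equation}
Then $n(T,w)\le\Lambda(T,w)+C'(1+T+|w|)^\beta$ for all $(T,w)$.
\end{lemma}

\begin{proof}
The case $T=0$ is trivial. Let $X=(T,w)$ with $T>0$, write $|X|=T+|w|$, and take such a path. For $\sigma$ in the unit sphere of $\R^{d+2}$, divide $[0,T]$ into consecutive intervals of lengths $T\sigma_1^2,\dots,T\sigma_{d+2}^2$. Let $X_j(\sigma)$ be the increment of $t\mapsto(t,z(t))$ on the $j$th interval. The map
\[
\sigma\mapsto\sum_j\operatorname{sgn}(\sigma_j)X_j(\sigma)\in\R^{d+1}
\]
is continuous and odd. By the Borsuk-Ulam theorem, it vanishes at some point. The intervals then form two groups, each of total increment $X/2$. By \eqref{eq:subadd} with $\delta=0$ and by \eqref{eq:cuthyp}, $2n(X/2)\le J+C(1+|X|)^\beta$.

Taking the infimum over the paths and replacing $X$ by $2X$, we get $n(X)\le\frac12n(2X)+C(1+|X|)^\beta$. By iteration,
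\[
n(X)\le2^{-j}n(2^jX)+C\sum_{i\ge0}2^{-i}(1+2^i|X|)^\beta .
\]
The sum is at most $C(1+|X|)^\beta$ because $\beta<1$. Letting $j\to\infty$ gives the result.
\end{proof}

\end{document}
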